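\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Local transmission conditions in Grushin cylinder]
{Local transmission conditions in Grushin cylinder: a short proof in conformal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gallone, Michelangeli, and Pozzoli on the self-adjoint Laplace-Beltrami operators with local boundary conditions on a Grushin-type cylinder. In conformal coordinates the equation for each Fourier mode has constant coefficients, and the uniform control of the modes reduces to H\"older's inequality. All five families of extensions are treated at once, and we obtain both the almost everywhere boundary limits and their optimal Sobolev regularity. We also show that one point of the original statement needs to be made precise: to characterise the domains, the limits must hold in $L^2$, or at least as distributions, and not only almost everywhere.
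\end{abstract}


\maketitle

\tableofcontents

\section{Introduction, setting, main result}\label{sec:intro}

\subsection{Grushin cylinder and transmission across the singularity}~

On an incomplete Riemannian manifold, the metric alone may fail to determine the motion of a free quantum particle. One must then add boundary conditions, that is, select a self-adjoint extension of the Laplace-Beltrami operator. Surfaces of Grushin type are a basic test case for this problem \cite{BL,BP,GMP19,BN,GMP,BQ}.

To fix the setting, let $M^\pm:=\R^\pm_x\times\bS^1_y$, and equip $M:=M^-\cup M^+$ with the metric $\ud x^2+|x|^{-2\alpha}\ud y^2$. The volume and the Laplace-Beltrami operator are
\begin{equation}\label{eq:LB}
 \ud\mu_\alpha\;=\;|x|^{-\alpha}\,\ud x\,\ud y\,,\qquad
 \Delta_{\mu_\alpha}\;=\;|x|^{\alpha}\,\partial_x\,|x|^{-\alpha}\,\partial_x+|x|^{2\alpha}\,\partial_y^2\,.
\end{equation}
In $L^2(M,\ud\mu_\alpha)$ we consider the non-negative symmetric operator
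\begin{equation}
 H_\alpha\;:=\;-\Delta_{\mu_\alpha}\,,\qquad \cD(H_\alpha)\;:=\;C^\infty_c(M)\,.
\end{equation}
By the definition of distributional derivatives, $H_\alpha^*$ acts as $-\Delta_{\mu_\alpha}$ on those $f\in L^2(M,\ud\mu_\alpha)$ for which $\Delta_{\mu_\alpha}f$, as a distribution on $M$, lies in $L^2(M,\ud\mu_\alpha)$.

For $\alpha\geqslant 1$ the operator $H_\alpha$ is essentially self-adjoint, whereas for $\alpha\in[0,1)$ its deficiency index is infinite \cite{BL,BP,GMP19}. In the latter regime Boscain and Prandi \cite{BP} studied the Friedrichs, Neumann, and bridging extensions through Dirichlet forms, and Posilicano \cite{P} determined the trace space. Gallone, Michelangeli, and Pozzoli \cite[Theorem 1.3]{GMP} then described five families of extensions by local conditions at $x=0$; see also \cite[Chapter 5]{GM}. Later, Beschastnyi and Quan \cite{BQ} constructed analogous families on closed $\alpha$-Grushin manifolds. They develop a pseudodifferential calculus for this purpose, and impose the conditions mode by mode on the coefficients of weak asymptotic expansions.

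The hard part of \cite{GMP} is the passage from conditions on each Fourier mode to limits at fixed $y$. It rests there on the Kre\u{\i}n-Vi\v{s}ik-Birman decomposition in each mode, on a description of the operator closures, and on separate estimates for summands that need not belong to the domain of the adjoint. Our aim is a proof that uses none of these.

\subsection{Main result. Scheme of the proof}~

From now on $\alpha\in[0,1)$ and
\begin{equation}
 \beta\;:=\;\frac{2\alpha}{1+\alpha}\;\in\;[0,1)\,,\qquad
 s\;:=\;\frac{1-\beta}{2}\;=\;\frac12\,\frac{1-\alpha}{1+\alpha}\,,\qquad
 1+s\;=\;\frac12\,\frac{3+\alpha}{1+\alpha}\,.
\end{equation}
By interior elliptic regularity, $\cD(H_\alpha^*)\subset H^2_{\mathrm{loc}}(M)$. Hence each $f\in\cD(H_\alpha^*)$ has a representative that is $C^1$ in $x\neq0$, both for almost every fixed $y$ and as a function with values in $L^2(\bS^1)$. All limits refer to this representative.

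\begin{theorem}[{cf.~\cite[Theorem 1.3]{GMP}}]\label{thm:main}
Let $\alpha\in[0,1)$, $\gamma\in\R$, $a\in\C$, and $\Gamma=(\gamma_1,\gamma_2,\gamma_3,\gamma_4)\in\R^4$. Choose one of the following boundary conditions.
\begin{itemize}
 \item \underline{Friedrichs extension}, $H_{\alpha,F}$: \quad $f_0^-=f_0^+=0$.
 \item \underline{Family $\mathrm{I_R}$}, $H_{\alpha,R}^{[\gamma]}$: \quad $f_0^-=0$ and $f_1^+=\gamma f_0^+$.
 \item \underline{Family $\mathrm{I_L}$}, $H_{\alpha,L}^{[\gamma]}$: \quad $f_0^+=0$ and $f_1^-=\gamma f_0^-$.
 \item \underline{Family $\mathrm{II}_a$}, $H_{\alpha,a}^{[\gamma]}$: \quad $f_0^+=af_0^-$ and $f_1^-+\overline{a}f_1^+=\gamma f_0^-$.
 \item \underline{Family $\mathrm{III}$}, $H_{\alpha}^{[\Gamma]}$:
 \[
  f_1^-=\gamma_1f_0^-+(\gamma_2+\ii\gamma_3)f_0^+\quad\text{and}\quad
  f_1^+=(\gamma_2-\ii\gamma_3)f_0^-+\gamma_4f_0^+\,.
 \]
\end{itemize}
Let the corresponding operator act as $-\Delta_{\mu_\alpha}$ on the functions $f\in L^2(M,\ud\mu_\alpha)$ with these two properties:
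\begin{itemize}
 \item[(i)] $\Delta_{\mu_\alpha}f\in L^2(M,\ud\mu_\alpha)$;
 \item[(ii)] the limits
 \begin{equation}\label{eq:limits}
  f_0^\pm(y):=\lim_{x\to0^\pm}f(x,y)\,,\qquad
  f_1^\pm(y):=\pm\frac{1}{1+\alpha}\lim_{x\to0^\pm}\frac{\partial_xf(x,y)}{|x|^{\alpha}}
 \end{equation}
 exist for almost every $y$ and in $L^2(\bS^1)$, and obey the chosen condition.
\end{itemize}
This operator is a self-adjoint extension of $H_\alpha$, and in the first case it is the Friedrichs extension. Its domain is unchanged if the limits in \emph{(ii)} are only required to exist as distributions on $\bS^1$. For every $f$ in the domain,
\begin{equation}\label{eq:regularity}
 f_0^\pm\in H^{1+s}(\bS^1)\,,\qquad f_1^\pm\in H^{s}(\bS^1)\,.
\end{equation}
In addition, $H^{1+s}(\bS^1)$ contains $f_1^+$ for type $\mathrm{I_R}$, $f_1^-$ for type $\mathrm{I_L}$, $f_1^-+\overline{a}f_1^+$ for type $\mathrm{II}_a$, and both $f_1^\pm$ for type $\mathrm{III}$.
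\end{theorem}

These are the same operators as in \cite{GMP} (Remark \ref{rem:same}), and all the regularity asserted there is included. The formulation differs in one respect: in \cite[Theorem 1.3]{GMP}, condition (ii) mentions only convergence almost everywhere. What is proved in that work, and again here, is that every element of the domain has such limits and that they obey the boundary condition. The converse inclusion needs more, because pointwise limits do not detect a singular measure on the boundary.

\begin{proposition}\label{prop:counter}
For each operator in Theorem \ref{thm:main}, asking in \emph{(ii)} only for finite limits almost everywhere yields a strictly larger domain, on which $-\Delta_{\mu_\alpha}$ is not symmetric.
\end{proposition}

The proof of Theorem \ref{thm:main} starts from the coordinate $t=|x|^{1+\alpha}/(1+\alpha)$, in which $\Delta_{\mu_\alpha}$ is a weight times the flat Laplacian and \eqref{eq:limits} are ordinary Cauchy data (Section \ref{sec:prep}). Each Fourier mode then solves $-v''+k^2v=F$ with $F\in L^2(t^\beta\ud t)$. Since $t^\beta$ is concave, $k^2$ times the Dirichlet Green operator is a contraction on this space (Section \ref{sec:fibre}). It follows that $\partial_t^2f\in L^2(t^\beta\ud t\,\ud y)$ for all $f$ in the domain. As $\beta<1$, this derivative is integrable up to $t=0$ on almost every line, so the limits exist (Section \ref{sec:ext}). Section \ref{sec:together} concludes the proof. Proposition \ref{prop:counter} plays no role in it and is established in Section \ref{sec:counter}.

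Several ingredients come from earlier work. From \cite{GMP} we keep the definition of the extensions mode by mode, the idea of bounding the Green operators uniformly in $k$, and the observation that the boundary condition improves the summability of the boundary data. The coordinate $t$ is well known in the quasiconformal geometry of the Grushin plane \cite{Me,GJR}, and a substitution of the same kind appears in \cite{CS}. Metafune, Negro, and Spina \cite{MNS} combine it with operator-valued multiplier theorems to obtain weighted $L^p$ bounds on second derivatives, for degenerate operators on a half-space under Dirichlet or Neumann conditions. The encoding of boundary conditions by a subspace and a Hermitian map is borrowed from quantum graphs \cite{K}, and the proof of self-adjointness is Weyl's limit-point argument. Our contribution is to combine these with the elementary Lemma \ref{lem:contraction}, so that $f$ is estimated as a whole.

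Besides interior regularity, we use two textbook facts on a densely defined symmetric operator $S$. If $\ker(S^*\pm\ii)=\{0\}$ for both signs, then $S^*$ is self-adjoint \cite[Section VIII.2]{RS}. If $S\geqslant0$, then its Friedrichs extension is self-adjoint, and each vector in its domain is a limit of vectors $\psi_n\in\cD(S)$ with $\langle\psi_n,S\psi_n\rangle$ bounded \cite[Theorem X.23]{RS}.

\medskip

\textbf{Notation.} The half-lines $\R^\pm$ are open. Scalar products are anti-linear on the left, and $|\cdot|$ is the Euclidean norm. We set $e_k(y):=e^{\ii ky}/\sqrt{2\pi}$ and
\[
 \|F\|_\beta^2\;:=\;\int_0^\infty|F(t)|^2\,t^\beta\,\ud t\,.
\]
Constants $C$ may change from line to line. Before Section \ref{sec:counter} they depend on $\alpha$ only.

\section{Preparatory materials}\label{sec:prep}

\subsection{Conformal coordinates and Fourier fibres}~

Fold the two half-cylinders onto one by setting
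\begin{equation}
 u(t,y)\;:=\;\begin{pmatrix}f(-x,y)\\ f(x,y)\end{pmatrix},\qquad t\;=\;\frac{x^{1+\alpha}}{1+\alpha}\,,\qquad x>0\,,
\end{equation}
and let $w(t):=x^{-2\alpha}=((1+\alpha)t)^{-\beta}$. On $M^\pm$ one has $\partial_t=\pm|x|^{-\alpha}\partial_x$. Thus, by \eqref{eq:LB}, the map $f\mapsto u$ identifies $L^2(M,\ud\mu_\alpha)$ and $-\Delta_{\mu_\alpha}$ with
\begin{equation}
 \cH\;:=\;L^2(\R^+\times\bS^1,w\,\ud t\,\ud y;\C^2)\qquad\text{and}\qquad
 L\;:=\;-w^{-1}(\partial_t^2+\partial_y^2)\,.
\end{equation}
We keep the symbols $H_\alpha$ and $H_\alpha^*$ after this identification. The limits \eqref{eq:limits} become
\begin{equation}\label{eq:pq}
 p\;:=\;\lim_{t\downarrow0}u\;=\;\begin{pmatrix}f_0^-\\ f_0^+\end{pmatrix},\qquad
 q\;:=\;\lim_{t\downarrow0}\partial_tu\;=\;(1+\alpha)\begin{pmatrix}f_1^-\\ f_1^+\end{pmatrix}.
\end{equation}

For $u\in\cD(H_\alpha^*)$ write $u=\sum_{k\in\Z}u_k(t)e_k(y)$ and $F_k:=w\,(Lu)_k$. Then
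\begin{equation}\label{eq:modes}
 -u_k''+k^2u_k\;=\;F_k\,,\qquad
 \sum_{k\in\Z}\|F_k\|_\beta^2\;=\;(1+\alpha)^{-\beta}\|Lu\|_{\cH}^2\;<\;\infty\,.
\end{equation}
Both $t^\beta$ and $t^{-\beta}$ are integrable at $0$. By Cauchy-Schwarz, $u_k$ and $F_k$ are therefore integrable on each interval $(0,T)$, and so is $u_k''$. Hence $u_k\in C^1([0,\infty);\C^2)$, and we may define
\begin{equation}
 p_k\;:=\;u_k(0)\,,\qquad q_k\;:=\;u_k'(0)\,.
\end{equation}

\subsection{A common form for the boundary conditions}~

Given a subspace $V\subset\C^2$, with orthogonal projection $P$, and a Hermitian map $B:V\to V$, let
\begin{equation}
 \Lambda\;:=\;\{(p,q)\in\C^2\times\C^2\,|\,p\in V,\ Pq=Bp\}\,.
\end{equation}
In view of \eqref{eq:pq}, each condition of Theorem \ref{thm:main} reads $(p,q)\in\Lambda$, with the following choices.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 \text{type} & V & (1+\alpha)^{-1}B\\ \hline
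 \text{Friedrichs} & \{0\} & 0\\
 \mathrm{I_R} & \mathrm{span}\{(0,1)\} & \gamma\\
 \mathrm{I_L} & \mathrm{span}\{(1,0)\} & \gamma\\
 \mathrm{II}_a & \mathrm{span}\{(1,a)\} & \gamma/(1+|a|^2)\\
 \mathrm{III} & \C^2 & \begin{pmatrix}\gamma_1&\gamma_2+\ii\gamma_3\\ \gamma_2-\ii\gamma_3&\gamma_4\end{pmatrix}
\end{array}
\]
Since $B$ is Hermitian, the non-degenerate form
\[
 \omega\big((p,q),(\tilde p,\tilde q)\big)\;:=\;\langle q,\tilde p\rangle-\langle p,\tilde q\rangle
\]
on $\C^4$ vanishes on $\Lambda\times\Lambda$. Moreover, $\dim\Lambda=\dim V+\dim V^\perp=2$. Therefore
\begin{equation}\label{eq:lagr}
 (p,q)\in\Lambda\quad\Longleftrightarrow\quad\omega\big((p,q),\lambda\big)=0\ \text{ for all }\lambda\in\Lambda\,.
\end{equation}

\section{Estimates on each fibre}\label{sec:fibre}

All the uniformity in $k$ that we need is contained in the following statement, where no boundary condition is imposed.

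\begin{proposition}\label{prop:fibre}
Let $u\in\cD(H_\alpha^*)$ and $k\neq0$. Then
\begin{align}
 \big|\,q_k+|k|p_k\big|\;&\leqslant\;C|k|^{-s}\|F_k\|_\beta\,,\label{eq:trace}\\
 \|u_k''\|_\beta\;&\leqslant\;2\|F_k\|_\beta+C|k|^{1+s}|p_k|\,.\label{eq:second}
\end{align}
\end{proposition}

For $\kappa>0$, let $K$ be the integral operator on $\R^+$ with the symmetric, non-negative kernel
\[
 K(t,r)\;:=\;\frac{\kappa}{2}\big(e^{-\kappa|t-r|}-e^{-\kappa(t+r)}\big)\,.
\]
The next lemma is a Schur test. It takes the place of \cite[Lemma 3.3]{GMP}.

\begin{lemma}\label{lem:contraction}
For every $\kappa>0$ one has $\|KF\|_\beta\leqslant\|F\|_\beta$.
\end{lemma}

\begin{proof}
The function $r\mapsto\frac\kappa2e^{-\kappa|t-r|}$ is a probability density on $\R$ with mean $t$. Changing $r$ into $-r$ in the second term of the kernel, we get
\[
 \int_0^\infty K(t,r)\,\ud r\;\leqslant\;1\,,\qquad\int_0^\infty K(t,r)\,r\,\ud r\;=\;t\,.
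\]
As $0\leqslant\beta<1$, H\"older's inequality gives $\int_0^\infty K(t,r)\,r^\beta\,\ud r\leqslant t^\beta$. By Cauchy-Schwarz and the symmetry of the kernel,
\[
 \|KF\|_\beta^2\;\leqslant\;\int_0^\infty\!\!\int_0^\infty t^\beta K(t,r)\,|F(r)|^2\,\ud r\,\ud t\;\leqslant\;\int_0^\infty r^\beta|F(r)|^2\,\ud r\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibre}]
Take $\kappa=|k|$. Cauchy-Schwarz and scaling give
\begin{equation}\label{eq:scaling}
 \int_0^\infty e^{-\kappa r}|F_k(r)|\,\ud r\;\leqslant\;C\kappa^{-s}\|F_k\|_\beta\,,\qquad
 \|\kappa^2e^{-\kappa t}\|_\beta\;=\;C\kappa^{1+s}\,.
\end{equation}
The function $z:=\kappa^{-2}KF_k$, that is,
\[
 z(t)\;=\;\frac{e^{-\kappa t}}{\kappa}\int_0^t\sinh(\kappa r)F_k(r)\,\ud r+\frac{\sinh(\kappa t)}{\kappa}\int_t^\infty e^{-\kappa r}F_k(r)\,\ud r\,,
\]
solves $-z''+\kappa^2z=F_k$, with $z(0)=0$ and $z'(0)=\int_0^\infty e^{-\kappa r}F_k\,\ud r$. Thus $u_k-z$ is a combination of $e^{-\kappa t}$ and $e^{\kappa t}$. The growing term is absent, because both $u_k$ and, by Lemma \ref{lem:contraction}, $z$ belong to $L^2((1,\infty),t^{-\beta}\ud t)$. So $u_k=p_ke^{-\kappa t}+z$, whence
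\[
 q_k+\kappa p_k\;=\;\int_0^\infty e^{-\kappa r}F_k(r)\,\ud r\,,\qquad
 u_k''\;=\;\kappa^2e^{-\kappa t}p_k+KF_k-F_k\,.
\]
Both claims now follow from \eqref{eq:scaling} and Lemma \ref{lem:contraction}.
\end{proof}

\section{Uniformly fibred extensions of $H_\alpha$}\label{sec:ext}

Fix $V$ and $B$, and let $A$ be the restriction of $H_\alpha^*$ to
\begin{equation}\label{eq:defA}
 \cD(A)\;:=\;\{u\in\cD(H_\alpha^*)\,|\,(p_k,q_k)\in\Lambda\text{ for all }k\in\Z\}\,.
\end{equation}

\subsection{Self-adjointness}~

\begin{proposition}\label{prop:sa}
The operator $A$ is a self-adjoint extension of $H_\alpha$. For $V=\{0\}$ it is the Friedrichs extension.
\end{proposition}

\begin{proof}
Consider the functions $\psi=\varphi(t)e_k(y)$ with $k\in\Z$, $\varphi\in C^\infty_c([0,\infty);\C^2)$, and $(\varphi(0),\varphi'(0))\in\Lambda$. They belong to $\cD(A)$, since $w$ and $w^{-1}$ are integrable at $0$. Let $S$ be the restriction of $A$ to the span of these functions and of $\cD(H_\alpha)$. Then $S^*\subset H_\alpha^*$, and for $u\in\cD(H_\alpha^*)$ integration by parts gives
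\[
 \langle Lu,\psi\rangle_{\cH}-\langle u,L\psi\rangle_{\cH}\;=\;\omega\big((p_k,q_k),(\varphi(0),\varphi'(0))\big)\,.
\]
By \eqref{eq:lagr} we conclude that $S^*=A$. In particular $S$ is symmetric, and it remains to show that $Au=\pm\ii u$ forces $u=0$.

A mode $v=u_k$ of such a $u$ solves $v''=(k^2\mp\ii w)v$. Hence, for $T>0$,
\begin{equation}\label{eq:weyl}
 \langle v(T),v'(T)\rangle\;=\;\langle p_k,Bp_k\rangle+\int_0^T\big(|v'|^2+k^2|v|^2\big)\,\ud t\;\mp\;\ii\int_0^Tw|v|^2\,\ud t\,,
\end{equation}
where $\langle p_k,Bp_k\rangle$ is real. The real part of \eqref{eq:weyl} shows that $(|v|^2)'$ is non-decreasing. If it were positive somewhere, $|v|$ would tend to infinity. This is impossible, as $\int_1^\infty w|v|^2<\infty$ and $\int_1^\infty w=\infty$. So $(|v|^2)'\leqslant0$, which implies that $v$ is bounded and, by \eqref{eq:weyl}, that $v'\in L^2(\R^+)$. The left-hand side of \eqref{eq:weyl} thus tends to zero along some sequence $T_n\to\infty$. Taking imaginary parts, we find $v=0$.

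Finally, let $u$ be in the domain of the Friedrichs extension. It is the limit in $\cH$ of functions $\psi_n\in\cD(H_\alpha)$ with $m:=\sup_n\langle\psi_n,H_\alpha\psi_n\rangle_{\cH}<\infty$. Now
\[
 \langle\psi_n,H_\alpha\psi_n\rangle_{\cH}\;=\;\iint\big(|\partial_t\psi_n|^2+|\partial_y\psi_n|^2\big)\,\ud t\,\ud y\,,
\]
so $|(\psi_n)_k(t)|^2\leqslant mt$ by Cauchy-Schwarz. This bound passes to $u_k$, and hence $p_k=0$ for all $k$. The Friedrichs extension is therefore contained in the operator $A$ with $V=\{0\}$. Both are self-adjoint, so they coincide.
\end{proof}

\subsection{Boundary limits and their Sobolev regularity}~

\begin{proposition}\label{prop:limits}
Let $u\in\cD(A)$. Then
\[
 p\;:=\;\sum_{k\in\Z}p_ke_k\;\in\;H^{1+s}(\bS^1;\C^2)\,,\qquad
 q\;:=\;\sum_{k\in\Z}q_ke_k\;\in\;H^{s}(\bS^1;\C^2)\,.
\]
As $t\downarrow0$, one has $u(t,\cdot)\to p$ and $\partial_tu(t,\cdot)\to q$, almost everywhere and in $L^2$.
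\end{proposition}

\begin{proof}
The boundary condition gives $P(q_k+|k|p_k)=(B+|k|)p_k$. For $|k|>2\|B\|$ this implies $\frac12|k||p_k|\leqslant\big|\,q_k+|k|p_k\big|$, and Proposition \ref{prop:fibre} yields
\begin{equation}\label{eq:key}
 |k|^{1+s}|p_k|+|k|^s|q_k|+\|u_k''\|_\beta\;\leqslant\;C\|F_k\|_\beta\,.
\end{equation}
For the finitely many remaining $k$ the left-hand side is finite, by \eqref{eq:second} if $k\neq0$ and because $u_0''=-F_0$ if $k=0$. Square and sum over $k$, using \eqref{eq:modes}. This proves the regularity of $p$ and $q$, and also that
\[
 R\;:=\;\sum_{k\in\Z}u_k''\,e_k\;\in\;L^2(\R^+\times\bS^1,t^\beta\,\ud t\,\ud y;\C^2)\,.
\]
Thus $N(y):=\|R(\cdot,y)\|_\beta$ belongs to $L^2(\bS^1)$, and Cauchy-Schwarz gives
\[
 \int_0^t|R(r,y)|\,\ud r\;\leqslant\;Ct^sN(y)\,.
\]
By Fubini's theorem and Taylor's formula for $u_k$, the two sides of
\begin{equation}\label{eq:taylor}
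 u(t,y)\;=\;p(y)+t\,q(y)+\int_0^t(t-r)R(r,y)\,\ud r
\end{equation}
have the same Fourier coefficients, so the identity holds. Its right-hand side is $C^1$ in $t\geqslant 0$ for almost every $y$, and
\[
 |u(t,y)-p(y)-t\,q(y)|\;\leqslant\;Ct^{1+s}N(y)\,,\qquad
 |\partial_tu(t,y)-q(y)|\;\leqslant\;Ct^{s}N(y)\,.
\]
Since $s>0$, both kinds of convergence follow.
\end{proof}

\section{Putting the pieces together}\label{sec:together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $V$ and $B$ from the table in Section \ref{sec:prep}. We show that the domain described in the theorem is $\cD(A)$.

If $u\in\cD(A)$, then (i) holds, and the limits \eqref{eq:pq} exist almost everywhere and in $L^2$ by Proposition \ref{prop:limits}. All the Fourier coefficients of $(p,q)$ lie in the subspace $\Lambda$, so $(p(y),q(y))\in\Lambda$ for almost every $y$. This is (ii).

Conversely, assume (i), and assume that the limits \eqref{eq:pq} exist as distributions and obey the boundary condition. Testing against $e_k$ shows that their Fourier coefficients are $(p_k,q_k)$ and that these lie in $\Lambda$. Hence $u\in\cD(A)$.

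As convergence in $L^2$ implies convergence as distributions, both versions of (ii) describe $\cD(A)$. Proposition \ref{prop:sa} now gives self-adjointness and identifies the Friedrichs extension, and Proposition \ref{prop:limits} gives \eqref{eq:regularity}. The last assertion of the theorem is the fact that $Pq=Bp\in H^{1+s}$.
\end{proof}

\begin{remark}\label{rem:same}
In \cite[Sections 5 and 7]{GMP} the extensions are defined by imposing the boundary condition, for each $k$, on the coefficients of $|x|^{-\frac\alpha2}$ and $|x|^{1+\frac\alpha2}$ in the expansion at $x=0$ of the $k$-th mode of $|x|^{-\frac\alpha2}f$. Since $u_k(t)=p_k+tq_k+o(t)$, these coefficients are $p_k$ and $q_k/(1+\alpha)$. That definition therefore agrees with \eqref{eq:defA}.
\end{remark}

\begin{remark}[Optimality]
Every $\Lambda$-valued pair $(p,q)\in H^{1+s}\times H^s$ is the boundary datum of some $u\in\cD(A)$. Indeed, take $u_0\in C_c^\infty([0,\infty);\C^2)$ with Cauchy data $(p_0,q_0)$, and for $k\neq0$ set
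\[
 u_k(t)\;:=\;e^{-|k|t}\big(p_k+t\,(q_k+|k|p_k)\big)\,.
\]
Then $\int_0^\infty w|u_k|^2\leqslant C(|p_k|^2+|q_k|^2)$ and $\|F_k\|_\beta^2=C|k|^{2s}\big|\,q_k+|k|p_k\big|^2$, and both are summable in $k$.
\end{remark}

\section{Almost everywhere limits do not determine the domain}\label{sec:counter}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
A self-adjoint operator has no proper symmetric extension. It is thus enough to find $u\in\cD(H_\alpha^*)\setminus\cD(A)$ whose limits \eqref{eq:pq} exist and lie in $\Lambda$ almost everywhere. We use the Poisson integral of a singular measure.

Fix $d\in(\beta,1)$. Let $E\subset[0,1]\subset\bS^1$ be the self-similar Cantor set whose $n$-th generation consists of $2^n$ intervals of length $2^{-n/d}$, and let $\nu$ be the probability measure giving mass $2^{-n}$ to each of them. Then $E$ is a closed null set, and $\nu(I)\leqslant C|I|^d$ for all arcs $I$. Choose $\chi\in C^\infty_c([0,2))$ with $0\leqslant\chi\leqslant1$ and $\chi=1$ on $[0,1]$, and set
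\[
 g(t,y)\;:=\;\chi(t)\int_{E}\frac{\sinh t}{\cosh t-\cos(y-y')}\,\ud\nu(y')\,.
\]
For $t\leqslant 2$ the Poisson kernel is at most $Ct/(t^2+\mathrm{dist}(y,y')^2)$. Summing over the arcs of radius $2^jt$ around $y$, $j\geqslant 0$, gives $0\leqslant g\leqslant Ct^{d-1}$. Also $\int_{\bS^1}g\,\ud y=2\pi\chi(t)$, so
\begin{equation}\label{eq:gbound}
 \|g(t,\cdot)\|_{L^2(\bS^1)}^2\;\leqslant\;Ct^{d-1}\chi(t)\,.
\end{equation}
Since $d>\beta$, we get $g\in L^2(w\,\ud t\,\ud y)$. The Poisson integral is harmonic, so $(\partial_t^2+\partial_y^2)g$ is smooth and supported in $1\leqslant t\leqslant2$. For $y\notin E$ the function $g(\cdot,y)$ is smooth up to $t=0$ and vanishes there. In contrast, the zero mode of $g$ equals $\sqrt{2\pi}$ for $t\leqslant1$.

If $V\neq\C^2$, take $0\neq\xi\in V^\perp$ and $u:=g\,\xi\in\cD(H_\alpha^*)$. For $y\notin E$ the limits satisfy $p(y)=0$ and $Pq(y)=0$, so they lie in $\Lambda$. However, $u_0(0)=\sqrt{2\pi}\,\xi\notin V$, and hence $u\notin\cD(A)$.

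If $V=\C^2$, take $\xi\neq0$ and $b\in\R$ with $B\xi=b\,\xi$, and set
\[
 u(t,y)\;:=\;-\,\xi\int_0^2e^{-b\tau}g(t+\tau,y)\,\ud\tau\,.
\]
This function vanishes for $t\geqslant2$, its flat Laplacian is bounded, and $\|u(t,\cdot)\|_{L^2(\bS^1)}$ is bounded by \eqref{eq:gbound}. Thus $u\in\cD(H_\alpha^*)$. Integration by parts gives $\partial_tu-Bu=g\,\xi$. For $y\notin E$ the limits therefore exist and satisfy $q(y)=Bp(y)$. However, $u_0'(0)-Bu_0(0)=\sqrt{2\pi}\,\xi\neq0$, and again $u\notin\cD(A)$.
\end{proof}

\end{document}
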